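\documentclass[12pt, reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\renewcommand{\O}{\mathscr{O}}
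\newcommand{\tensor}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The rigidity of the monodromy map for projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a closed surface of genus $g\geq 13$ the monodromy map is the only holomorphic map from the space of projective structures to the space of Zariski dense $\PGL_2(\bC)$ local systems which commutes with the mapping class group. For all $g\geq 3$ it is the only such map which is symplectic, and there is no equivariant holomorphic map at all from Teichm\"uller space or from the bundle of quadratic differentials. The main tool is a sharp inequality for families of flat connections of any rank, in which equality characterises opers.
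\end{abstract}

\maketitle

\section{Introduction}

A projective structure on a Riemann surface determines a local system. The subject of this paper is whether there is any other way to produce a local system from a Riemann surface, with or without a projective structure or a quadratic differential. We ask only that the result should vary holomorphically and should not depend on a marking. In large genus the answer is that there is not.

\subsection{Projective structures and monodromy}

Let $\bS$ be a closed oriented surface of genus $g\geq 2$, with mapping class group $\Gamma$ and Teichm\"uller space $\cT$. Marked projective structures on $\bS$ form a holomorphic affine bundle $p\colon \cP\to \cT$. It is modelled on the bundle $\cQ\to \cT$ of holomorphic quadratic differentials, which is the cotangent bundle of $\cT$. We refer to \cite{Dumas} for background.

Put $G=\PGL_2(\bC)$, and let $\cX^\circ$ be the set of conjugacy classes of homomorphisms $\pi_1(\bS)\to G$ with Zariski dense image. This is a complex manifold of dimension $6g-6$, and it carries Goldman's $\Gamma$-invariant holomorphic symplectic form $\eta$ \cite{Goldman}. Taking monodromy defines a map
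\[F\colon \cP\to \cX^\circ.\]
By theorems of Hejhal, Earle and Hubbard it is a local biholomorphism, and by a theorem of Poincar\'e it is injective on each fibre of $p$. We give $\cP$ the symplectic form $F^*\eta$.

A map between any two of these spaces will be called \emph{natural} if it is holomorphic and $\Gamma$-equivariant. The map $F$ is natural.

\subsection{Rigidity}

Our main result is that these two properties determine $F$.

\begin{thm}
\label{one}
If $g\geq 13$ then the monodromy map $F$ is the only natural map $\cP\to \cX^\circ$.
\end{thm}

Nothing is assumed about the rank, the growth or the homotopy class of the map. In particular the resulting flat bundles are not assumed to be related to the given projective structures.

The bound on the genus comes from the last step of the proof, which uses the stable cohomology of $\Gamma$. The other steps work for all $g\geq 3$ and give the following.

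\begin{thm}
\label{two}
Suppose $g\geq 3$ and let $\Phi\colon \cP\to \cX^\circ$ be a natural map. Then $\Phi$ is a local biholomorphism, and
\begin{equation}
\label{level}
\Phi^*\eta=c\cdot F^*\eta+p^*\beta
\end{equation}
for a rational number $c$ and a holomorphic two-form $\beta$ on $\cT$. Either $\Phi=F$ or $c<0$. Moreover $F$ is the only natural map which is symplectic, and the only one which is equivariantly homotopic to $F$.
\end{thm}

We call $c$ the \emph{level} of $\Phi$. The symplectic statement has a version for subgroups of finite index in $\Gamma$, which is given in Proposition \ref{virtual}.

\subsection{Maps from quadratic differentials}

A holomorphic section of $p$ identifies $\cQ$ with $\cP$, and so turns $F$ into a local biholomorphism $H\colon \cQ\to \cX^\circ$. Allegretti and Bridgeland \cite[Section 1]{AB} consider this map and its analogue for differentials with poles. They stress that it depends on a non-canonical choice, and in the meromorphic case they ask for natural choices making it Poisson. They also propose it as a model for maps from spaces of stability conditions to cluster varieties, to be constructed intrinsically by solving Riemann-Hilbert problems.

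An intrinsic construction would commute with $\Gamma$. It is known that $p$ has no invariant holomorphic section when $g\geq 3$. But there is no evident reason why a natural map should come from a section of $p$, or should take values in opers on the given curve. For closed surfaces the next result rules out every alternative.

\begin{thm}
\label{three}
If $g\geq 3$ there is no natural map $\cT\to \cX^\circ$, and no natural map $\cQ\to \cX^\circ$.
\end{thm}

Fuchsian uniformization gives a real-analytic equivariant map $\cT\to \cX^\circ$, so the obstruction is not topological. In genus two the conclusions of all three theorems fail, as we explain in Section \ref{special}.

\subsection{An inequality for families of connections}

For $g\geq 3$ the moduli space of curves is covered by complete curves. A \emph{complete family} will mean a smooth projective morphism $\pi\colon Y\to B$ onto a smooth connected projective curve, whose fibres are curves of genus $g$, not all isomorphic. We write $\omega$ for the relative canonical bundle. Projective structures on the fibres form an affine bundle over $B$, modelled on the ample vector bundle $\pi_*\omega^{\tensor 2}$.

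More generally, let $A\to B$ be any holomorphic affine bundle modelled on an ample vector bundle. A \emph{family of connections} over $A$ is a holomorphic vector bundle $E$ on $Y\times_B A$, with a relative holomorphic connection and a flat trivialisation of $\det E$, such that the connection on $E_a$ is irreducible for each $a\in A$. Since $Y\times_B A$ is homotopy equivalent to $Y$, we can define
\[\ell(E)=-\int_Y c_2(E).\]

\begin{thm}
\label{four}
A family of connections of rank $n$ over $A$ satisfies
\[\ell(E)\leq \frac{n(n^2-1)}{24}\cdot \omega^2.\]
Equality holds if and only if every connection in the family is an oper.
\end{thm}

The idea is that $A$ is pseudoconcave. This forces holomorphic objects on $A$ to be algebraic. It also provides a nef curve class which does not meet infinity, and which can stand in for the compact curves that $A$ may lack. We apply Bogomolov's inequality with respect to this class.

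Theorem \ref{four} shows that a natural map has level at most one, with equality only for $F$. Levels in the interval $[0,1)$ are excluded using the Picard group of the universal curve and a curve with many automorphisms. Negative levels are excluded in large genus by a Chern class calculation.

\subsection{Relation to existing works}

\subsubsection{The affine bundle of projective structures}
The extension class of $\cP$ over the moduli space of curves goes back to Zograf and Takhtajan \cite{ZT}; see also \cite{BCFP}. Its non-vanishing is the special case of Theorem \ref{three} for maps of the form $F\circ s$, with $s$ a section of $p$. Biswas \cite{Biswas} proved that regular functions on $\cP/\Gamma$ are constant for $g\geq 3$, using complete curves and the filtration by degree along the fibres. We use the same filtration in Section \ref{invt}. Holomorphic one-forms on the moduli space are treated in \cite{FPT}.

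\subsubsection{Other rigidity theorems}
Theorem \ref{one} is in the spirit of Farb's theorem on the period mapping \cite{Farb}. There the starting point is the induced homomorphism of orbifold fundamental groups. Here that homomorphism is fixed from the outset, and the difficulty is that $\Gamma$ does not act properly on the target. Constant equivariant maps, for subgroups of finite index, are the same thing as finite orbits. These were classified in rank two by Biswas, Gupta, Mj and Whang \cite{BGMW}, whose theorem we use, and studied in higher rank by Landesman and Litt \cite{LL}.

\subsubsection{Bogomolov's inequality}
The relative form of the inequality which we need is due to Moriwaki \cite{Moriwaki}, and our elementary modifications follow Langton. Combining Bogomolov's inequality with the Hodge index theorem and a bound on the gaps in a Harder-Narasimhan filtration is a standard device, used for example by Langer \cite{Langer}. It is also known that opers have the maximal Harder-Narasimhan type on a single curve \cite{Wentworth}. What is added here is the use of these ideas over a pseudoconcave base.

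\subsection{Further directions}

\subsubsection{Small genus}
We have not been able to exclude natural maps of negative level when $3\leq g\leq 12$. We also say nothing about maps which take values outside the Zariski dense locus.

\subsubsection{Poles and stability conditions}
For meromorphic projective structures we prove only that invariant reference families with a single pole do not exist (Proposition \ref{pole}). Spaces of stability conditions correspond to differentials with simple zeroes \cite{BS}. Theorem \ref{three} does not exclude a natural map defined only on this open subset of $\cQ$. It shows that such a map cannot extend to a map $\cQ\to \cX^\circ$.

\section{Tensors on the moduli space of curves}
\label{tensors}

In this section we classify certain holomorphic tensors on the moduli stack $\cM_g$. We assume that $g\geq 3$ from now until Section \ref{special}. We identify $\Gamma$-equivariant objects on $\cT$ with objects on $\cM_g$, and write $T$ and $\Omega$ for the tangent and cotangent bundles.

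\subsection{Complete families}

For a complete family the class $\omega$ is nef and $\omega^2>0$. For any family of stable curves over a projective curve the bundle $\pi_*\omega^{\tensor 2}$ is nef \cite{Kollar}. It is ample if the general fibre is smooth and the family is not isotrivial \cite{EV}.

Let $M$ be the moduli space of curves with level three structure. Normalising the Satake compactification of $\cM_g$ in $M$ gives a normal projective compactification of $M$ whose boundary has codimension at least two. Hence holomorphic sections of algebraic vector bundles on $\cM_g$ are algebraic. We also have the following standard fact.

\begin{lemma}
\label{complete}
Any finite set of smooth curves of genus $g$ occurs among the fibres of a complete family whose monodromy group has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
Lift the given points to $M$, and intersect general hypersurfaces of large degree through them to get a curve $B$. It is smooth and misses the boundary. The map $\pi_1(B)\to \pi_1(M)$ is surjective by the Lefschetz theorem for quasi-projective varieties \cite[II.1.2]{GM}.
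\end{proof}

\subsection{Behaviour at the boundary}

The bundle $\Omega$ extends to $\Mbar_g$ as $\cV=\pi_*\omega^{\tensor 2}$, which is the logarithmic cotangent bundle. We write $\delta_0,\ldots,\delta_{\lfloor g/2\rfloor}$ for the boundary divisors. Recall that $c_1(\cV)=13\lambda-\sum\delta_i$. The intersection numbers used below can be found in \cite{HM}.

\begin{lemma}
\label{extend}
For any $d\geq 0$, a holomorphic section $t$ of $T^{\tensor d}\tensor\Omega$ on $\cM_g$ extends to a section of $(\cV^*)^{\tensor d}\tensor \cV$ on $\Mbar_g$.
\end{lemma}

\begin{proof}
The section is algebraic, so we must show that it has no poles. Suppose it has a pole of order $k\geq 1$ along $\delta_i$ with $i\geq 1$. Take a general curve $C$ of genus $g-i\geq 2$ and a general pointed curve $(C',y)$ of genus $i$, and attach $y$ to a variable point $x\in C$. This gives a map from $C$ to $\delta_i$ which meets no other boundary divisor, and $\O(\delta_i)$ pulls back to $K_C^{-1}$. The leading coefficient of $t$ is then a nonzero section of $(\cV^*)^{\tensor d}\tensor \cV\tensor K_C^{-k}$ on $C$.

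Let $U$ be the bundle on $C$ with fibres $H^0(C,K_C^{2}(x))$. There are exact sequences
\[0\lra U\lra \cV|_C\lra H^0(C',K_{C'}^2(2y))\tensor \O\lra 0,\]
\[0\lra H^0(C,K_C^2)\tensor\O\lra U\lra K_C\lra 0.\]
Thus $(\cV^*)^{\tensor d}|_C$ is filtered by line bundles $K_C^{-j}$ with $j\geq 0$. We obtain a nonzero section of $\cV\tensor K_C^{-m}$ for some $m\geq 1$, and it must lie in $U\tensor K_C^{-m}$. This is a section of $K_C^{-m}\boxtimes K_C^2$ on $C\times C$ with at most a simple pole along the diagonal. Its restriction to $C\times\{z\}$ is a section of $K_C^{-m}(z)$, which has negative degree. So it vanishes, a contradiction.

Now suppose that $t$ has a pole of order $k\geq 1$ along $\delta_0$. Take a general pointed curve $(C,y)$ of genus $g-1$ and identify $y$ with a variable point of $C$. On the resulting family of stable curves $\lambda$, $\delta_0$ and $\delta_1$ have degrees $0$, $2-2g$ and $1$, and the other $\delta_i$ have degree zero. So $\cV|_C$ is nef of degree $2g-3$, and all its subsheaves have degree at most $2g-3$. Since $t$ has no other poles, its leading coefficient is a nonzero map
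\[\cV^{\tensor d}\tensor \O(-k\delta_0)|_C\lra \cV|_C.\]
Every nonzero quotient bundle of the source has slope at least $2g-2$, so this is impossible.
\end{proof}

\subsection{Restriction to Teichm\"uller curves}

We view a section of $T^{\tensor d}\tensor\Omega$ as a multilinear map which takes $d$ quadratic differentials on a curve to another one.

\begin{prop}
\label{tensor}
Let $t$ be a holomorphic section of $T^{\tensor d}\tensor\Omega$ on $\cM_g$.
\begin{itemize}
\item[(i)] If $d=0$ then $t=0$.
\item[(ii)] If $d=1$ then $t$ is a constant multiple of the identity.
\item[(iii)] If $d\geq 2$ then $t(\phi,\ldots,\phi,\chi)=0$ for all $\phi$ and $\chi$.
\end{itemize}
\end{prop}

\begin{proof}
In case (i) the form $t$ is logarithmic by Lemma \ref{extend}. By Deligne's theorem such forms inject into $H^1(\cM_g,\bC)=H^1(\Gamma,\bC)=0$.

For the other cases it is enough to consider differentials $\phi$ which have simple zeroes and generate a Teichm\"uller curve, since these are dense in $\cQ$. After a finite base change we get a family of stable curves over a projective curve $C$, with a line bundle $L\subset \cV|_C$ generated by $\phi$. The $4g-4$ zeroes of $\phi$ give sections which avoid the nodes. Let $\Psi$ be the restriction of $\omega$ to one of these sections. Then $\deg L=3\deg \Psi>0$ by \cite[Proposition 4.2]{CM}. By Lemma \ref{extend} the tensor $t$ is regular on all of $C$.

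If $d=1$, evaluating $t(\phi)$ at the chosen zero gives a map $L\to \Psi^{2}$, which vanishes for degree reasons. So $t(\phi)$ vanishes at every zero of $\phi$, and is proportional to $\phi$. It follows that $t$ is multiplication by a holomorphic function on $\cM_g$, and such a function is constant.

If $d\geq 2$, evaluating $t(\phi,\ldots,\phi,-)$ at the chosen zero gives a map $\cV\to \Psi^2\tensor L^{1-d}$. This vanishes, because $\cV|_C$ is ample and the target has negative degree. The first derivative at the zero is then a map $\cV\to \Psi^3\tensor L^{1-d}$. The target has degree at most zero, so this vanishes too. Thus $t(\phi,\ldots,\phi,\chi)$ has $4g-4$ zeroes of order at least two, and must be zero.
\end{proof}

\section{Affine bundles over a curve}

In this section $B$ is a smooth connected projective curve, and $A\to B$ is a holomorphic affine bundle modelled on an ample vector bundle $V$ of rank $r$. By GAGA it is algebraic. We establish two ways in which $A$ behaves like a compact space. We write $\mu_{\min}$ and $\mu_{\max}$ for the extreme Harder-Narasimhan slopes of a bundle, so that $\mu_{\min}(V)>0$.

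\subsection{Meromorphic functions}

\begin{prop}
\label{concave}
Every meromorphic function on $A$ is rational. Hence a holomorphic map from $A$ to a quasi-projective variety is algebraic, and a holomorphic section of a vector bundle pulled back from $B$ is polynomial on each fibre.
\end{prop}

\begin{proof}
An ample bundle on a curve has a Hermitian metric of Griffiths positive curvature \cite{CF}. For such a metric the Levi form of the hypersurface $|v|=1$ in $V$ has a negative eigenvalue at every point, in the horizontal direction. Choose a smooth section $\sigma$ of $A$ and consider the relatively compact open sets
\[A_R=\{a\in A: |a-\sigma|<R\}.\]
In a local holomorphic trivialisation of $A$, rescaling the fibres by $R^{-1}$ turns the defining function into $|v-R^{-1}\sigma|^2$. This tends to $|v|^2$ with all its derivatives as $R\to \infty$. So for large $R$ the Levi form of $\partial A_R$ has a negative eigenvalue everywhere, and $A$ is pseudoconcave in the sense of Andreotti.

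By \cite{Andreotti} the field of meromorphic functions on a connected pseudoconcave manifold has transcendence degree at most the dimension. Thus any meromorphic function on $A$ is algebraic over the field of rational functions. It therefore extends meromorphically to the projective completion of $A$, and so is rational.
\end{proof}

\subsection{Surfaces with a negative curve at infinity}

\begin{prop}
\label{surface}
Given a finite subset of $A$, there is a smooth connected projective surface $S$, a morphism $S\to B$, and a smooth connected curve $D\subset S$, such that
\begin{itemize}
\item[(i)] $D$ surjects onto $B$, and $D^2<0$;
\item[(ii)] there is a morphism $S\setminus D\to A$ over $B$ whose image contains the given points.
\end{itemize}
\end{prop}

\begin{proof}
We are free to replace $B$ by a finite cover and lift the given points. So we can assume that $\mu=\mu_{\min}(V)>r$. Consider subsheaves $V'\subset V$ of rank $r$ which agree with $V$ near the images of the given points and satisfy $\mu_{\min}(V')\geq \mu$. They have degree at least $r\mu$, and we choose one of least degree.

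We claim that $\mu_{\max}(V')<\mu+1$. Otherwise, let $V_1\subset V'$ be the first step of the Harder-Narasimhan filtration. Take a general point $b\in B$ and a map $V'\to \O_b$ which is nonzero on $V_1$. Its kernel is an extension of $V'/V_1$ by a bundle lying between $V_1(-b)$ and $V_1$. So the kernel still has $\mu_{\min}\geq \mu$, which contradicts minimality.

Since $V/V'$ is torsion, the class of $A$ in $H^1(B,V)$ lifts to the class of an extension
\[0\lra V'\lra W\lra \O\lra 0.\]
Using projective bundles of lines, we get a morphism $\bP(W)\setminus \bP(V')\to A$ which is an isomorphism near the given points. Let $h$ be the class of the divisor $\bP(V')$, and $f$ the class of a fibre of $\bP(W)\to B$. Then $h^{r+1}=-\deg V'$ and $h^rf=1$. The rational class $h+(\mu+1)f$ is ample because $\mu_{\max}(W)<\mu+1$.

Take a large and sufficiently divisible integer $m$. Let $S$ be the intersection of $r-1$ general divisors of class $m(h+(\mu+1)f)$ through the given points, and put $D=S\cap\bP(V')$. By Bertini's theorem $S$ and $D$ are smooth and connected. Finally $D\cdot f=m^{r-1}>0$ and
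\[D^2=m^{r-1}\big(-\deg V'+(r-1)(\mu+1)\big)\leq m^{r-1}(r-1-\mu)<0.\qedhere\]
\end{proof}

Given such a surface, we write $f$ for the pullback to $S$ of the class of a point of $B$, and put
\[N=D+sf,\qquad s=-D^2/(D\cdot f)>0.\]
Then $N\cdot D=0$ and $N\cdot f>0$. The class $N$ is nef, because $D$ and $f$ both meet every irreducible curve other than $D$ non-negatively.

\section{Families of connections}

In this section we prove Theorem \ref{four}, together with a stronger statement for families containing a semistable bundle. We fix a complete family $Y\to B$, an affine bundle $A\to B$ modelled on an ample bundle, and a family of connections $E$ of rank $n$ over $A$.

\subsection{Preliminaries}
\label{prelim}

The discriminant of a torsion-free sheaf of rank $n$ is $\Delta=2nc_2-(n-1)c_1^2$. We use Bogomolov's inequality in the following form \cite[Theorem 3.2]{Langer}.

\begin{thm}
\label{bog}
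Let $L_1,\ldots,L_{m-1}$ be nef classes on a smooth complex projective variety of dimension $m\geq 2$, whose product is not numerically trivial. If a torsion-free sheaf $\cE$ is slope semistable for the degree $c_1\cdot L_1\cdots L_{m-1}$, then $\Delta(\cE)\cdot L_2\cdots L_{m-1}\geq 0$.
\end{thm}

\begin{lemma}
The bundle $E$ and its relative connection are algebraic.
\end{lemma}

\begin{proof}
Irreducible connections with trivial determinant on the fibres of $Y\to B$ have a quasi-projective coarse moduli space \cite{Simpson}. The classifying map from $A$ is algebraic by Proposition \ref{concave}. The moduli stack is a gerbe over the coarse space, banded by the $n$th roots of unity. By the comparison theorem for cohomology with finite coefficients, every holomorphic lift of the classifying map to this gerbe is algebraic.
\end{proof}

Take a surface $S$ as in Proposition \ref{surface}, and form the smooth threefold $Z=Y\times_B S$ with its projection $q\colon Z\to S$. We keep the notation $\omega$, $D$, $f$ and $N$ for the pullbacks of these classes to $Z$. Pull $E$ back to $q^{-1}(S\setminus D)$ and extend it to a reflexive sheaf $\cE$ on $Z$. The connection has a pole of finite order along $q^{-1}(D)$.

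The kernel of $H^2(S,\bQ)\to H^2(S\setminus D,\bQ)$ is spanned by $D$. Hence
\begin{equation}
\label{push}
q_*\Delta(\cE)=-2n\,\ell(E)\cdot f+k\cdot D
\end{equation}
for some rational number $k$, which depends on the choice of extension.

\subsection{Proof of Theorem \ref{four}}

Define a symmetric form on divisor classes of $Z$ by $(x,y)=x\cdot y\cdot N$. Then
\[(\omega,\omega)=\omega^2\cdot (f\cdot N)>0,\]
where $\omega^2$ is computed on $Y$. Since $N$ is nef, the Hodge index theorem shows that the form is negative semi-definite on $\omega^\perp$. The class $D$ pairs to zero with everything.

Give a sheaf $\cG$ on $Z$ the slope $(c_1(\cG),\omega)/\big(\rk(\cG)\cdot(\omega,\omega)\big)$. Let $\cE_i$ be the steps of the Harder-Narasimhan filtration of $\cE$. Denote the semistable factors by $\cG_i$, their ranks by $r_i$, and their slopes by $\mu_1>\mu_2>\cdots$. For each proper step the connection induces an $\O_Z$-linear map
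\[\cE_i\lra (\cE/\cE_i)\tensor \omega(jD)\]
for some $j\geq 0$. It is nonzero, because the connection on a general fibre of $q$ is irreducible. Twisting by $\omega(jD)$ raises slopes by one, so
\begin{equation}
\label{gap}
\mu_i-\mu_{i+1}\leq 1.
\end{equation}

Put $\xi_{ij}=c_1(\cG_i)/r_i-c_1(\cG_j)/r_j$. We have the usual identity
\[\Delta(\cE)=\sum_i \frac{n}{r_i}\,\Delta(\cG_i)-\sum_{i<j}r_ir_j\,\xi_{ij}^2.\]
Intersect this with $N$. Using \eqref{push}, then Theorem \ref{bog} with $L_1=\omega$ and $L_2=N$, and then the Hodge index theorem, we find
\begin{equation}
\label{chain}
2n\,\ell(E)\,(f\cdot N)\leq \sum_{i<j}r_ir_j\,(\xi_{ij},\xi_{ij})\leq (\omega,\omega)\sum_{i<j}r_ir_j(\mu_i-\mu_j)^2.
\end{equation}
List the slopes with multiplicity as $\nu_1\geq \cdots\geq \nu_n$. By \eqref{gap} the last sum is
\[\sum_{a<b}(\nu_a-\nu_b)^2\leq \sum_{a<b}(b-a)^2=\frac{n^2(n^2-1)}{12}.\]
This proves the inequality.

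Suppose that equality holds. Then all $r_i=1$, equality holds in \eqref{gap}, and equality holds in the second step of \eqref{chain}. So $\xi_{i,i+1}-\omega$ is an isotropic vector in $\omega^\perp$, and therefore pairs to zero with every class. Pairing it with $f$ shows that $\xi_{i,i+1}$ has degree $2g-2$ on the fibres of $q$. Thus on a general fibre, $\cE$ is filtered by line bundles whose degrees drop by $2g-2$ at each step.

This is the Harder-Narasimhan type of an oper. Among bundles with a connection of the given rank it is the maximal type, and only opers attain it \cite[Proposition 4.20]{Wentworth}. By semicontinuity, every connection parameterised by $S\setminus D$ is an oper. We can choose $S$ through any point of $A$, so every connection in the family is an oper.

Conversely, suppose that all the connections are opers. The Harder-Narasimhan type is then constant, so the oper filtrations form a filtration of $E$ by sub-bundles. Consecutive factors differ by $\omega$, and the determinant is trivial. This gives $c_2(E)=-n(n^2-1)\,\omega^2/24$ in rational cohomology. \qed

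\subsection{The semistable case}

Recall that by the Narasimhan-Seshadri theorem a stable bundle of degree zero on a curve comes from a unique irreducible unitary representation.

\begin{prop}
\label{semistable}
Suppose that one of the bundles $E_a$ is semistable. Then $\ell(E)\leq 0$. If moreover $\ell(E)=0$ then
\begin{itemize}
\item[(i)] every bundle $E_a$ is semistable;
\item[(ii)] if $E_a$ is stable, the associated projective unitary representation is fixed up to conjugacy by a subgroup of finite index in $\pi_1(B)$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $a\in A$, and choose $S$ through $a$ and through a point where the bundle is semistable. By openness, $\cE$ is semistable on the general fibre of $q$.

Let $C\subset S$ be a smooth connected curve and put $Y_C=q^{-1}(C)$. The restriction $\cE|_{Y_C}$ is torsion-free, because $\cE$ is reflexive. Suppose it is semistable on the general fibre of $Y_C\to C$. Then Theorem \ref{bog}, with $L_1$ the fibre class, gives
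\begin{equation}
\label{test}
\big(-2n\,\ell(E)\cdot f+k\cdot D\big)\cdot C=\Delta(\cE|_{Y_C})\geq 0.
\end{equation}
Taking $C$ to be a component of a general fibre of $S\to B$ shows that $k\geq 0$.

We shall use the following consequence of Riemann-Roch. Suppose a bundle of rank $n$ on a fibred surface has degree zero on the fibres. Replace it by the kernel of a surjection onto a bundle of degree $e$ on one smooth fibre. Then $\Delta$ changes by $2ne$.

If $\cE$ is unstable over the generic point of $D$, it has a quotient which is torsion-free on $q^{-1}(D)$ and has fibre degree $e<0$. The kernel is another reflexive extension. Restricting to the curve $C$ just used, we see that $k$ has changed by $2ne$. Since $k$ stays non-negative, after finitely many such steps $\cE$ is semistable over the generic point of $D$. We can now take $C=D$ in \eqref{test} to get
\[2n\,\ell(E)\,(f\cdot D)\leq k\,D^2\leq 0.\]
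Hence $\ell(E)\leq 0$, and if $\ell(E)=0$ then $k=0$.

Assume that $\ell(E)=0$. Let $C\subset S$ be a general very ample curve through a point over $a$. It avoids the finitely many points over which $\cE$ is not locally free. So $\cE|_{Y_C}$ is a vector bundle with $\Delta=0$ which is semistable on the general fibre. If $E_a$ were unstable, a modification along that fibre would give a bundle with $\Delta<0$, contradicting Theorem \ref{bog}. This proves (i).

Suppose $E_a$ is stable. Then $\cE|_{Y_C}$ is stable on the general fibre. It is therefore stable for a polarisation of $Y_C$ obtained by adding a large multiple of the fibre class to an ample class. Since $\Delta=0$, Donaldson's theorem \cite{Donaldson} shows that its projectivisation comes from a projective unitary representation of $\pi_1(Y_C)$. On the fibre over $a$ this restricts to the representation attached to $E_a$. The conjugacy class of that representation is thus fixed by $\pi_1(C)$, whose image in $\pi_1(B)$ has finite index.
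\end{proof}

\section{The level of a natural map}

In this section we attach a family of connections to a natural map $\Phi\colon \cP\to \cX^\circ$ and prove the formula \eqref{level}.

\subsection{The associated bundle}
\label{assoc}

The group $G$ acts freely and properly on Zariski dense representations, so there is a universal family of flat $G$ bundles on $\bS$ parameterised by $\cX^\circ$. Pulling it back by $\Phi$ gives a $\Gamma$-equivariant holomorphic $G$ bundle with a relative connection on the universal curve over $\cP$. Let $E$ be its adjoint bundle. This has rank three and trivial determinant. Its connection is irreducible on every fibre by Zariski density.

Let $\Gamma_*$ be the mapping class group of $\bS$ with a marked point. Since $\cP$ is contractible, the equivariant cohomology of the universal curve over $\cP$ is $H^*(\Gamma_*)$. We put
\[u=-c_2(E)\in H^4(\Gamma_*,\bZ),\qquad \psi=c_1(\omega)\in H^2(\Gamma_*,\bZ).\]
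When $\Phi=F$ the bundle $E$ is filtered with factors $\omega$, $\O$, $\omega^{-1}$, so $u=\psi^2$.

For a complete family $Y\to B$, let $\cP_B\to B$ be the affine bundle of projective structures on its fibres. Then $E$ defines a family of connections over $\cP_B$, and invariant forms on $\cP$ define forms on $\cP_B$. With a suitable fixed normalisation of $\eta$, every smooth section $\sigma$ of $\cP_B$ satisfies
\begin{equation}
\label{cw}
\int_B\sigma^*\Phi^*\eta=\int_Y u=\ell(E).
\end{equation}
This is the Chern-Weil description of $\eta$, going back to Atiyah and Bott; see \cite{Goldman}. Indeed, extend the flat connections on the fibres of $Y$ to a smooth connection on $Y$. The curvature has no purely vertical component. Its mixed component consists of one-forms on the fibres which represent the derivative of $\Phi\circ\sigma$. So the fibre integral of the second Chern form is the pairing of these one-forms which defines $\eta$.

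When $\Phi=F$ the right-hand side of \eqref{cw} is $\omega^2\neq 0$. The left-hand side would vanish if $\sigma$ were holomorphic. So we recover the known fact that $p$ has no invariant holomorphic section.

\subsection{Invariant tensors on $\cP$}
\label{invt}

\begin{prop}
\label{onP}
The bundles $p^*\Lambda^2T$ and $p^*\Omega$ on $\cP$ have no nonzero invariant holomorphic sections. The invariant holomorphic sections of $p^*\End(\Omega)$ are the constant multiples of the identity.
\end{prop}

\begin{proof}
Let $W$ be one of $\Lambda^2T$, $\Omega$ and $\End(\Omega)$, and take a nonzero invariant section of $p^*W$. By Lemma \ref{complete} and Proposition \ref{concave} it is polynomial on each fibre of $p$. By Baire's theorem and analytic continuation these polynomials have bounded degree. If $k$ is the maximal degree, the terms of degree $k$ define a nonzero holomorphic section of $\Sym^k(T)\tensor W$ on $\cM_g$.

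For $W=\Lambda^2T$ this is impossible, since the dual bundle is ample on the base of every complete family. For $W=\End(\Omega)$, Proposition \ref{tensor} shows that $k=0$ and that the section is a constant scalar. For $W=\Omega$ it shows that $k=1$ and that the linear part is a nonzero scalar. The zero locus is then an invariant holomorphic section of $p$, which does not exist.
\end{proof}

\begin{prop}
\label{form}
There is a rational number $c$ and a holomorphic two-form $\beta$ on $\cT$ for which \eqref{level} holds. For every complete family $\ell(E)=c\cdot\omega^2$. If $c\neq 0$ then $\Phi$ is a local biholomorphism.
\end{prop}

\begin{proof}
The vertical tangent bundle of $p$ is $p^*\Omega$. The restriction of $\Phi^*\eta$ to it is an invariant section of $p^*\Lambda^2T$, and so vanishes. Thus $\Phi^*\eta$ induces a pairing of $p^*\Omega$ with $p^*T$. By Proposition \ref{onP} this is a constant multiple of the canonical pairing. The form is non-degenerate precisely when the constant is nonzero, and this is the case for $F$.

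Hence for some $c\in \bC$ the closed form $\Phi^*\eta-c\,F^*\eta$ has all vertical vectors in its kernel. It is therefore the pullback of an invariant holomorphic form $\beta$ on $\cT$. If $c\neq 0$ then $\Phi^*\eta$ is non-degenerate, so $\Phi$ is a local biholomorphism. Since $\beta$ vanishes on holomorphic curves, \eqref{cw} gives $\ell(E)=c\cdot\omega^2$. In particular $c$ is rational.
\end{proof}

\subsection{Maps of level one}
\label{levelone}

We recall how projective structures are detected by the adjoint bundle. Suppose that $E_x$ is unstable, for some $x\in \cP$. Its maximal destabilising subsheaf is then an isotropic line bundle $L$, of some degree $d>0$. It corresponds to a section of the flat $\bP^1$ bundle along which the vertical tangent bundle is $L^{-1}$. The covariant derivative of this section is a section of $K\tensor L^{-1}$, and is nonzero by irreducibility. So $d\leq 2g-2$. Equality holds exactly when the section is everywhere transverse to the flat connection, that is, when it defines a projective structure.

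\begin{lemma}
\label{unit}
A natural map of level one is equal to $F$.
\end{lemma}

\begin{proof}
For $n=3$ the bound in Theorem \ref{four} is $\omega^2$, so it is attained on every complete family. By Lemma \ref{complete} each $E_x$ is therefore an oper, and has $d=2g-2$. Thus $\Phi(x)$ is the monodromy of a projective structure $\tau(x)$ on the Riemann surface $p(x)$. It is unique by Poincar\'e's theorem. The destabilising line bundles have constant degree and so vary holomorphically, and hence so does $\tau(x)$. The difference $\tau(x)-x$ is then an invariant holomorphic section of $p^*\Omega$. It vanishes by Proposition \ref{onP}.
\end{proof}

\section{Proofs of the main results}

In this section we show that a natural map can have no level other than one when the genus is large, and no other non-negative level in general. We keep the notation of the last section.

\subsection{Everywhere unstable families}

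\begin{lemma}
\label{unstable}
If $E_x$ is unstable for every $x\in \cP$, then $\Phi$ has level one.
\end{lemma}

\begin{proof}
Let $d$ be the least degree of the maximal destabilising line bundle, so that $0<d\leq 2g-2$. By semicontinuity it is attained on the complement $U$ of a proper analytic subset of $\cP$. Over $U$ these line bundles define a holomorphic section of $\bP(E)$ on the universal curve. The relative Quot space of rank one subsheaves of degree $d$ is proper over $\cP$ and bijective over $U$. So this section is meromorphic on the whole universal curve over $\cP$.

It therefore defines an invariant saturated subsheaf of $E$ of rank one. This subsheaf is reflexive and hence invertible, and its Chern class in $H^2(\Gamma_*,\bZ)$ has degree $d$ on the fibres. But $H^2(\Gamma_*,\bZ)$ is generated by $\lambda$ and $\psi$ \cite{Harer, AC}, so $2g-2$ divides $d$. Thus $d=2g-2$ and every $E_x$ is an oper. By Theorem \ref{four} the level is one.
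\end{proof}

\subsection{A curve with many automorphisms}

Let $C_0$ be the curve $y^2=z^{2g+1}-1$. It has an automorphism of order $4g+2$, and the quotient map is a cover of $\bP^1$ with three branch points. So $\pi_1(C_0)$ is a normal subgroup of a Fuchsian triangle group $\Lambda$. Choose a marking of $C_0$ and let $x_0\in \cP$ be its uniformizing projective structure.

\begin{lemma}
\label{triangle}
If $E_{x_0}$ is semistable then the representation $\rho=\Phi(x_0)$ is unitary.
\end{lemma}

\begin{proof}
The finite group $\Lambda/\pi_1(C_0)\subset \Gamma$ fixes $x_0$, and so fixes the conjugacy class of $\rho$. Since $\rho$ has trivial centraliser, it extends to a homomorphism $\rho\colon \Lambda\to G$.

Let $s_1,s_2,s_3$ be the reflections in the sides of the fundamental triangle. The elements $\rho(s_1s_2)$, $\rho(s_2s_3)$ and $\rho(s_3s_1)$ have finite order and product one. None of them is trivial, since the image of $\rho$ is not cyclic. Lift the first two to $\SL_2(\bC)$. The lifts generate an irreducible group, and they and their product have real traces. So this group is conjugate into $\SU(2)$ or $\SL_2(\bR)$. We must show that in the second case $E_{x_0}$ is unstable.

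Let $t_2$ be the reflection of the hyperbolic plane in the line joining the centres of the rotations $\rho(s_1s_2)$ and $\rho(s_2s_3)$. Then $t_1=\rho(s_1s_2)\,t_2$ and $t_3=t_2\,\rho(s_2s_3)$ are also reflections. The three mirrors meet in pairs, since $t_3t_1=\rho(s_3s_1)$ is a rotation. They have no common point, so they bound a triangle.

Map the fundamental triangle to this one conformally or anti-conformally, matching corresponding sides. In the anti-conformal case compose with complex conjugation. By Schwarz reflection we obtain a non-constant $\rho$-equivariant holomorphic map from the universal cover of $C_0$ to the upper or lower half-plane. This is a section of the flat $\bP^1$ bundle. The hyperbolic metric shows that the vertical tangent bundle has negative degree along it. The dual line bundle is a sub-bundle of $E_{x_0}$ of positive degree.
\end{proof}

\begin{prop}
\label{dichotomy}
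The level of a natural map is either equal to one or negative.
\end{prop}

\begin{proof}
By Lemma \ref{unstable} we can assume that some $E_x$ is semistable. Use Lemma \ref{complete} to choose a complete family containing the curves $p(x)$ and $C_0$, with monodromy group of finite index. Proposition \ref{semistable} shows that $c\leq 0$.

Suppose that $c=0$. Then $E_{x_0}$ is semistable by part (i) of that proposition, so $\rho=\Phi(x_0)$ is unitary by Lemma \ref{triangle}. The bundle $E_{x_0}$ comes from the irreducible unitary representation $\Ad\rho$, and is therefore stable. By part (ii), the projectivisation of $\Ad\rho$ has finite $\Gamma$-orbit. It determines $\rho$ up to conjugacy and finite ambiguity, so $\rho$ has finite orbit too.

Lift $\rho$ to an $\SL_2(\bC)$ representation of the fundamental group of the once-punctured surface. There are finitely many lifts, so this also has finite mapping class group orbit. In genus at least two, a semisimple representation with finite orbit has finite image \cite[Theorem A]{BGMW}. This contradicts the Zariski density of $\rho$.
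\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The first assertions follow from Propositions \ref{form} and \ref{dichotomy} and Lemma \ref{unit}. A symplectic map has level one by definition. A map which is equivariantly homotopic to $F$ has $u=\psi^2$, and so has level one by Proposition \ref{form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Composing a natural map $\cT\to \cX^\circ$ with $p$ would give a natural map of level zero, contradicting Proposition \ref{dichotomy}. A natural map $\cQ\to \cX^\circ$ would restrict to a natural map on the zero section $\cT$.
\end{proof}

\subsection{Large genus}

Write $\pi_*\colon H^{*}(\Gamma_*)\to H^{*-2}(\Gamma)$ for integration along the fibres, and put $\kappa_i=\pi_*(\psi^{i+1})$. For $g\geq 13$ the degrees up to eight lie in the stable range \cite{Wahl}, and we have the following facts.
\begin{itemize}
\item[(a)] In degrees at most eight, $H^*(\Gamma,\bQ)$ is the polynomial ring on $\kappa_1,\kappa_2,\ldots$ \cite{MW}.
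\item[(b)] The classes $\psi^2$, $\psi\kappa_1$, $\kappa_1^2$ and $\kappa_2$ form a basis of $H^4(\Gamma_*,\bQ)$ \cite{Looijenga}.
\item[(c)] Let $\Gamma_\partial$ be the mapping class group of a genus $g$ surface with one boundary component. The largest integer dividing $\kappa_2$ in $H^4(\Gamma_\partial,\bZ)$ modulo torsion is $2$ \cite{GMT}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{one}]
Let $\Phi$ be a natural map. By Theorem \ref{two} its derivative is an equivariant isomorphism from the tangent bundle of $\cP$ to the pullback of the tangent bundle of $\cX^\circ$. The fibres of the latter are the groups $H^1(\bS,\Ad\rho)$, and the groups $H^0$ and $H^2$ vanish. The index theorem for families, applied to the twisted de Rham complex, therefore shows that the tangent bundle of $\cP$ has equivariant Chern character
\[\pi_*\big(\ch(E)\cdot\psi\big),\qquad \text{where}\quad \ch(E)=3+2\sum_{k\geq 1}\frac{u^k}{(2k)!}.\]
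The same holds for $F$, with $\psi^2$ in place of $u$. Comparing the two expressions gives
\begin{equation}
\label{moments}
\pi_*(u^k\psi)=\kappa_{2k}\quad\text{for all }k\geq 1.
\end{equation}

By (b) we can write $u=a\psi^2+b\,\psi\kappa_1+v$ rationally, with $v$ a combination of $\kappa_1^2$ and $\kappa_2$. For $k=2$ the equation \eqref{moments} reads
\[a^2\kappa_4+2ab\,\kappa_1\kappa_3+b^2\kappa_1^2\kappa_2+2a\,v\kappa_2+2b\,v\kappa_1^2+(2g-2)v^2=\kappa_4.\]
By (a) we can compare the coefficients of $\kappa_4$ and $\kappa_1\kappa_3$, to get $a=\pm 1$ and $b=0$. For $k=1$ the equation then reads
\[a\kappa_2+(2g-2)v=\kappa_2.\]

If $a=-1$ then $v=\kappa_2/(g-1)$. But $\psi$ pulls back to zero on $\Gamma_\partial$, so the integral class $u$ pulls back to $v$. This contradicts (c). Hence $a=1$ and $v=0$, so that $u=\psi^2$ in rational cohomology. Thus $\Phi$ has level one, and $\Phi=F$ by Lemma \ref{unit}.
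\end{proof}

\subsection{Subgroups of finite index}

For symplectic maps the argument applies to any subgroup of finite index.

\begin{prop}
\label{virtual}
Suppose $g\geq 3$ and let $\Gamma'\subset\Gamma$ have finite index. The $\Gamma'$-equivariant holomorphic symplectic maps $\cP\to \cX^\circ$ are exactly the maps
\[x\mapsto F\big(x+\alpha(p(x))\big),\]
where $\alpha$ is a closed $\Gamma'$-invariant holomorphic one-form on $\cT$. If $H^1(\Gamma',\bC)=0$ then $F$ is the only one.
\end{prop}

\begin{proof}
After an \'etale base change, any complete family has monodromy in $\Gamma'$. For a symplectic map $\Phi$ the formula \eqref{cw} then gives $\ell(E)=\omega^2$. As in Lemma \ref{unit} we conclude that $\Phi=F\circ\tau$, where $\tau\colon \cP\to\cP$ is holomorphic, $\Gamma'$-equivariant and commutes with $p$. It is clearly also symplectic.

By the proof of Proposition \ref{form}, the form $F^*\eta$ is locally over $\cT$ a nonzero constant multiple of the canonical form on $\cQ$, plus a form pulled back from $\cT$. So the Hamiltonian flows of functions on $\cT$ are translations along the fibres of $p$. Since $\tau$ commutes with these flows, it is translation by a one-form $\alpha$. Such a translation is symplectic exactly when $d\alpha=0$.

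Finally, if $H^1(\Gamma',\bC)=0$ then $\alpha$ is the derivative of a $\Gamma'$-invariant holomorphic function, and such a function is constant.
\end{proof}

\subsection{Special cases}
\label{special}

We end with the case of genus two, and with a simple observation about poles.

\begin{example}
Suppose $g=2$. The coarse moduli space of curves is then affine, so coherent sheaves on $\cM_2$ have no higher cohomology, and $p$ has an invariant holomorphic section. This gives natural maps from $\cT$ and from $\cQ$ to $\cX^\circ$. There is also an infinite-dimensional space of holomorphic functions $h$ on $\cM_2$, and each of them gives a natural symplectic map $x\mapsto F(x+dh)$. So the assumption $g\geq 3$ in Theorems \ref{two} and \ref{three} is necessary.
\end{example}

\begin{prop}
\label{pole}
Suppose $g\geq 3$ and fix $m\geq 0$. There is no $\Gamma_*$-invariant holomorphic family of meromorphic projective structures over the Teichm\"uller space of pointed curves whose only pole is at the marked point and has order at most $m$.
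\end{prop}

\begin{proof}
Such a family gives, on each curve $C$, projective structures $P_y$ depending holomorphically on $y\in C$. Subtracting a fixed holomorphic projective structure, we get a section of $\O\boxtimes K_C^2$ on $C\times C$ with a pole of some order $j$ along the diagonal and no other poles.

Suppose $j\geq 1$. The leading coefficient is a nonzero section of $K_C^{2-j}$, so $j\leq 2$. Restricting to $C\times\{z\}$ for general $z$ then gives a meromorphic function on $C$ whose only pole is at $z$ and has order one or two. This is impossible when $z$ is not a Weierstrass point. So $P_y$ is holomorphic and independent of $y$. The family thus defines an invariant holomorphic section of $p$, and we saw in Section \ref{assoc} that there is none.
\end{proof}

\end{document}
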